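\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)_{\chi}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\fudge}{fudge}

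\title{A short proof of convergence and functional equations for general
multiple Dirichlet series over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sawin attached a multiple Dirichlet series over $\F_q(T)$ to a character of
$\F_q^\times$ and a symmetric matrix. Hase-Liu proved that these series converge
near the origin and satisfy functional equations. We give a short proof of both
results, with larger regions of convergence, and we correct one Gauss sum in the
functional equation.

For convergence, we slice the space of monic polynomials by prescribing one root
at a time. Artin's vanishing theorem then bounds each Betti number of Sawin's
sheaf by the Euler characteristic of a configuration space.

For the functional equations, Euclidean division shows that Sawin's sheaves are
pulled back, in all degrees of the first polynomial, from one sheaf on a bundle
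of residue rings. We take its Fourier transform.
\end{abstract}

\tableofcontents

\section{Introduction}

Multiple Dirichlet series are Dirichlet series in several variables whose
coefficients are multiplicative up to power residue symbols. Such a series is
determined by its coefficients at prime powers, and classically these are chosen
so as to force functional equations.

Over $\F_q(T)$, Chinta \cite{Chinta} noticed that the prime-power coefficients
mirror the global ones. Diaconu and Pa\c{s}ol \cite{DP} turned this into axioms
for series built from quadratic $L$-functions, and Whitehead \cite{Whitehead}
deduced functional equations from the axioms. Sawin \cite{Sawin} then used
perverse sheaves to construct series for arbitrary characters and matrices.
Hase-Liu \cite{HL} proved that Sawin's series converge and satisfy functional
equations. The purpose of this paper is to give a simpler proof of Hase-Liu's
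two theorems.

Let $q$ be a power of an odd prime $p$, let $\chi$ be a character of
$\F_q^\times$ of order $n$, and let $M$ be a symmetric $m\times m$ matrix over
$\Z/n\Z$. Sawin assigns an ``$a$-coefficient'' $a(f_1,\dots,f_m;M)$ to each tuple
of monic polynomials over $\F_q$; see Subsection \ref{sub:notation}. For
$\bd=(d_1,\dots,d_m)$, let $\lambda(\bd;M)$ be the sum of the $a$-coefficients
with $\deg f_i=d_i$. His series is
\[
L(u;M)=\sum_{\bd}\lambda(\bd;M)\,u_1^{d_1}\cdots u_m^{d_m}.
\]
The first theorem concerns convergence.

\begin{thm}\label{thm:conv}
For all $n$, $m$ and $M$, the power series $L(u;M)$ converges absolutely, and so
defines an analytic function, on the region
$|u_1|+\dots+|u_m|<1/(q+\sqrt q)$.
\end{thm}

For the second theorem, suppose that $n$ is even and that, for some $s\ge1$,
\begin{equation}\label{eq:hyp}
M_{1,i}=0\quad(i\le s),\qquad M_{1,i}\ne0\quad(i>s).
\end{equation}
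Put $\psi(x)=\exp(2\pi i\Tr_{\F_q/\F_p}(x)/p)$ and
$G(\eta)=\sum_{x\in\F_q^\times}\eta(x)\psi(x)$.

\begin{defn}
Given $d_{s+1},\dots,d_m\ge0$, put $d=\sum_{i>s}d_i$ and
$v=\sum_{i>s}d_iM_{1,i}$, and define
\begin{align*}
\fudge(d_{>s})&=\frac{\chi(-1)^{\sum_{s<i<j}d_id_jM_{1,i}}\,
(-1)^{\sum_{i>s}d_i(d_i-1)(q-1)/4}}{\prod_{i>s}G(\chi^{M_{1,i}})^{d_i}},\\
b(d_{>s})&=\frac{1}{q^{d/2}\fudge(d_{>s})}\cdot
\begin{cases}1&\text{if }n\mid v,\\
\chi(-1)^vG(\chi^{-v})/q&\text{if }n\nmid v.\end{cases}
\end{align*}
\end{defn}

\begin{defn}
Let $M'$ be the symmetric matrix with $M'_{1,i}=-M_{1,i}$ for all $i$, with
\[
M'_{i,i}=M_{i,i}+M_{1,i}+n/2\quad(i>s),\qquad
M'_{i,j}=M_{i,j}+M_{1,i}+M_{1,j}\quad(j>i>s),
\]
and with its other entries equal to those of $M$. It again satisfies
\eqref{eq:hyp}. Put
\[
L_{\fudge}(u;M)=\sum_{\bd}b(d_{>s})\,\lambda(\bd;M')\,u_1^{d_1}\cdots u_m^{d_m}.
\]
\end{defn}

\begin{thm}\label{thm:fe}
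Let $n$ be even, assume \eqref{eq:hyp}, and let $\zeta$ be a primitive $n$th root
of unity. Put
\[
\sigma_j(u)=\Bigl(\frac1{qu_1},u_2,\dots,u_s,
\zeta^{jM_{1,s+1}}q^{1/2}u_1u_{s+1},\dots,\zeta^{jM_{1,m}}q^{1/2}u_1u_m\Bigr).
\]
Then
\begin{equation}\label{eq:fe}
\begin{split}
u_1(qu_1-1)L(u;M)={}&(qu_1-1)L_{\fudge}(\sigma_0(u);M)\\
&-\frac{qu_1+u_1-2}{n}\sum_{j=0}^{n-1}L_{\fudge}(\sigma_j(u);M),
\end{split}
\end{equation}
as analytic functions on a domain that contains the regions of convergence of
both sides. This domain contains $\Omega\cup\sigma_0^{-1}(\Omega)$, where
$R=m(q+\sqrt q)$ and
\[
\Omega=\bigl\{u\in\CC^m:\ R|u_i|<1\ (2\le i\le s),\quad
R|u_i|\max(1,R|u_1|)<1\ (i>s)\bigr\}.
\]
\end{thm}

\begin{rem}
These are Theorems 1 and 6 of \cite{HL}, with two changes. First, the region
obtained there has $64mq$ in place of $R$. Second, the arXiv text of \cite{HL}
has $G(\chi^{v})$ in place of $G(\chi^{-v})$ in the definition of $b$. That is a
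sign slip: Subsection \ref{sub:check} shows that \eqref{eq:fe} can fail with
$G(\chi^v)$. For $n=2$ the two definitions agree.
\end{rem}

As in \cite{HL}, there are two steps: a formal identity, and a bound on the
coefficients.

The first step keeps the main idea of \cite[Proposition 4.4]{Sawin} and
\cite[\S3]{HL}, which is to compute a Fourier transform generically and extend the
result by simplicity of perverse sheaves. Hase-Liu combines this with a formula
for intermediate extensions across normal crossings divisors, and with a
bootstrap from large to small $\deg f_1$. We replace both by the observation that
one multiplication map is smooth (Lemma \ref{lem:periodic}). Sawin and Whitehead
\cite[\S\S2, 4]{SW} prove a similar functional equation by a different route.
They determine a family of coefficients by one induction on the axioms, and
compare local and global functional equations in a second. We need neither
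induction, nor the axioms.

The larger saving is in the second step. The argument of \cite{HL} applies the
decomposition theorem to a space of stable maps, lifts to characteristic zero,
stratifies a quotient stack by trees, and counts cells and planar trees. We
instead stay in characteristic $p$ and slice by the conditions that
$f_1\cdots f_m$ vanish at $x_1,x_2,\dots$. Each slice contributes cohomology in
one degree only. Since Sawin's sheaf is a quotient of an extension by zero, this
contribution is bounded by an Euler characteristic, which is read off from a
point count.

The slicing is modelled on Beilinson's basic lemma \cite{Beilinson}. Bounding Betti
numbers by Euler characteristics of linear sections is the method of Katz
\cite{Katz}; see also \cite{WZ}. Those arguments use general hyperplanes, whereas
our slices are special, and are chosen to be configuration spaces again. Kapranov
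and Schechtman \cite{KS} describe the complex analogues of Sawin's sheaves by
Nichols algebras, and \cite[\S6]{SW} relates the $a$-coefficients to the
cohomology of these algebras. From that point of view our Betti number bound is
the one suggested by the bar complex, so we claim only its direct proof as new.

\section{Preliminaries}

We first recall the definition of the $a$-coefficients and list the standard facts
that we use. The last two subsections study the slices, and are needed only for
convergence.

\subsection{Notation and Sawin's construction}\label{sub:notation}

Fix a prime $\ell\ne p$ and an isomorphism
$\overline{\mathbb Q}_\ell\cong\CC$. Cohomology is always taken over
$\overline\F_q$. Over an extension of $\F_q$, we compose $\chi$ with the norm and
$\psi$ with the trace.

For monic $f$, let $\Res(h,f)$ be the product of the values of $h$ at the roots of
$f$, and put $\leg hf=\chi(\Res(h,f))$. The resultant is multiplicative in each
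argument and depends only on $h$ modulo $f$. For monic $f$ and $g$,
\begin{equation}\label{eq:res}
\begin{gathered}
\Res(f,g)=(-1)^{\deg f\deg g}\Res(g,f),\\
\Res((fg)',fg)=\Res(f',f)\Res(g',g)\Res(f,g)\Res(g,f).
\end{gathered}
\end{equation}

Let $F$ be a nonzero function on a smooth irreducible variety of dimension $r$,
and let $j$ be the inclusion of a dense open set on which $F$ is invertible. On
this set there is a Kummer sheaf $\cL_\chi(F)$, lisse of rank one, with trace
function $\chi\circ F$. Put
\[
\IC(F)=j_{!*}(\cL_\chi(F)[r])[-r].
\]
This does not depend on the open set, and $\IC(F)[r]$ is a simple perverse sheaf.

Let $X_\bd=\prod_i\A^{d_i}$ be the space of tuples of monic polynomials of degrees
$d_i$. Lift the entries of $M$ to $\{0,\dots,n-1\}$ and put
\[
F_M(f_1,\dots,f_m)=\prod_i\Res(f_i',f_i)^{M_{i,i}}
\prod_{i<j}\Res(f_i,f_j)^{M_{i,j}}.
\]
By definition \cite{Sawin}, $a(f_1,\dots,f_m;M)$ is the trace function of
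$\IC(F_M)$ on $X_\bd$.

\subsection{Standard facts}

\begin{itemize}
\item[(F1)] \emph{Artin vanishing} \cite[\S4.1]{BBD}. If $A$ is perverse on an
affine variety $X$, then $H^i(X,A)=0$ for $i>0$ and $H^i_c(X,A)=0$ for $i<0$. If
$j$ is an affine open immersion, then $j_!$ and $Rj_*$ preserve perversity, and
$j_{!*}$ is the image of $j_!\to Rj_*$.

\item[(F2)] \emph{Compatibilities} \cite[\S4.2]{BBD}. For open immersions, the
functors $j_!$, $Rj_*$ and $j_{!*}$ commute with smooth pullback (suitably
shifted), with tensoring by lisse sheaves, and with external products. Also,
$j_{!*}$ commutes with Verdier duality.

\item[(F3)] \emph{Simple objects.} Two simple perverse sheaves on a smooth
irreducible variety over $\F_q$ are isomorphic if their trace functions are equal
and nonzero on a dense open set, over every finite extension. Indeed, both are
intermediate extensions of irreducible lisse sheaves \cite[4.3.1]{BBD}, and
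Chebotarev's theorem applies.

\item[(F4)] \emph{Weights} \cite[5.1.14, 5.3.2]{BBD}. If $\dim X=r$, the
eigenvalues of Frobenius on $H^k_c(X,\IC(F)[r])$ have absolute value at most
$q^{(r+k)/2}$.

\item[(F5)] \emph{Fourier transform} \cite[\S\S1.2, 1.3]{LaumonFourier}. The
Fourier--Deligne transform on a vector bundle of rank $d$ takes simple perverse
sheaves to simple perverse sheaves on the dual bundle. On trace functions it is
$(-1)^d$ times the fibrewise Fourier transform. (For $d=0$ it is the identity.)

\item[(F6)] \emph{Euler characteristics.} Write $\eu$ and $\eu_c$ for the Euler
characteristics of $H^*$ and $H^*_c$. Then $\eu(Y,A)=\eu_c(Y,A)$ for every
constructible complex $A$ on a quasi-projective scheme $Y$ over $\overline\F_q$
\cite{LaumonEuler}. If $F$ is invertible on $Y$, then
$\eu_c(Y,\cL_\chi(F))=\eu_c(Y)$, because the monodromy has order prime to $p$
\cite{Illusie}.
\end{itemize}

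\subsection{The slices and their Euler characteristics}\label{sub:slices}

For the rest of this section we work over $\overline\F_q$. Fix $\bd$ with
$r=\sum_id_i\ge1$, and put $X=X_\bd$ and $\binom r\bd=r!/\prod_id_i!$. Let
$j\colon U\to X$ be the affine open set where $f_1\cdots f_m$ is squarefree. Let
$H_x\subset X$ be the hypersurface where $f_1\cdots f_m$ vanishes at $x$. Given
distinct $x_1,\dots,x_{r+1}\in\overline\F_q$, put
\[
Z_k=H_{x_1}\cap\dots\cap H_{x_k},\qquad Y_k=Z_k\setminus Z_{k+1}.
\]
Here $Z_0=X$ and $Z_{r+1}=\emptyset$, so the slices $Y_0,\dots,Y_r$ partition $X$.

\begin{lem}\label{lem:euler}
We have $|\eu_c(U\cap Y_k)|=\binom{r-1}{k-1}\binom r\bd$, which is $0$ for $k=0$.
\end{lem}

\begin{proof}
Let $\F_z\supset\F_q$ be a finite field containing all the $x_l$. An $\F_z$-point
of $U\cap Y_k$ is a set of primes of $\F_z[T]$, each assigned to one of the $f_i$,
which contains $T-x_1,\dots,T-x_k$ and omits $T-x_{k+1}$. So the number of points
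is the coefficient of $u_1^{d_1}\cdots u_m^{d_m}$ in
\[
y_1^k(1+y_1)^{z-k-1}\prod_{e\ge2}(1+y_e)^{N_e(z)},\qquad
y_e=\sum_iu_i^e,\quad N_e(z)=\frac1e\sum_{t\mid e}\mu(e/t)z^t.
\]
This is a polynomial in $z$. By the trace formula, its coefficients are the
signed multiplicities of the Frobenius eigenvalues on $H^*_c$, so its value at
$z=1$ is $\eu_c(U\cap Y_k)$. Since $N_e(1)=0$ for $e\ge2$, the series at $z=1$ is
$y_1^k(1+y_1)^{-k}$. The required coefficient is $\binom{-k}{r-k}\binom r\bd$.
\end{proof}

\subsection{Vanishing of cohomology on the slices}

For a complex $A$ on $X$ and a locally closed $Y\subset X$, let $A_Y$ be the
extension by zero of $A|_Y$ to $X$.

\begin{lem}\label{lem:perverse}
Given finitely many perverse sheaves $A$ on $X$, one can choose
$x_1,\dots,x_{r+1}$ so that all the $A_{Y_k}[-k]$ are perverse.
\end{lem}

\begin{proof}
Let $A$ be perverse. By (F1), so is $A_{X\setminus H_x}$. The complex
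$A_{H_x}[-1]$ is an extension of $A_{X\setminus H_x}$ by $A[-1]$, so it lies in
perverse degrees $\ge0$. Each closed point of $X$ lies on only finitely many
$H_x$. Hence, for all but finitely many $x$, intersecting with $H_x$ lowers the
dimension of the support of every nonzero $\mathcal H^i(A)$. For such $x$, the
complex $A_{H_x}[-1]$ also lies in perverse degrees $\le0$, so it is perverse. Now
choose $x_{k+1}$ inductively, applying this to the perverse sheaves $A_{Z_k}[-k]$.
\end{proof}

Let $\cL=\cL_\chi(F_M)$ on $U$, and put
\[
J=j_!\cL[r],\qquad K=j_{!*}(\cL[r])=\IC(F_M)[r].
\]
The next proof uses, at infinity, the factorization that underlies twisted
multiplicativity in \cite{Sawin}.

\begin{lem}\label{lem:vanish}
Let $A$ be $J$ or $K$. If $A_{Y_k}[-k]$ is perverse, then $H^i(X,A_{Y_k}[-k])=0$
for $i\ne0$.
\end{lem}

\begin{proof}
For $i>0$ this is (F1). Let $\overline X=\prod_i\PP^{d_i}$ be the space of tuples
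of nonzero polynomials of degrees at most $d_i$, each taken up to scalars. Let
$\iota\colon X\to\overline X$ be the inclusion, and let $W\cong\A^r$ be the open
set of $\overline X$ where no $f_i$ vanishes at $x_{k+1}$. We claim that
$R\iota_*A_{Y_k}$ vanishes outside $W$. Granting this,
\[
H^i(X,A_{Y_k}[-k])=H^i(\overline X,R\iota_*A_{Y_k}[-k])
=H^i_c(W,R\iota_*A_{Y_k}[-k]),
\]
which is zero for $i<0$ by (F1), as $\iota$ and $W$ are affine.

To prove the claim, represent a closed point of $\overline X\setminus W$ by a
tuple $g^0$ of monic polynomials, of degrees $d_i-e_i$ say. One of them vanishes
at $x_{k+1}$. Let $X'$ be the space of tuples of monic polynomials of these
degrees, and let $V$ be the affine space of tuples $h$ with $\deg h_i\le e_i$ and
$h_i(0)=1$. The map
\[
X'\times V\to\overline X,\qquad(g,h)\mapsto(g_ih_i)_i,
\]
sends $(g^0,1)$ to our point. It is \'etale there: its differential is
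$(\dot g_i,\dot h_i)\mapsto\dot g_i+g_i^0\dot h_i$, modulo scalar multiples of
$g_i^0$, and this is bijective by Euclidean division.

The preimage of $X$ is $X'\times V^\circ$, where
$\iota''\colon V^\circ\to V$ is the locus with $\deg h_i=e_i$ for all $i$. There
the map is $f_i=g_ih_i/c_i$, with $c_i$ the leading coefficient of $h_i$. By
\eqref{eq:res},
\[
F_M(f)=F_M(g)\cdot\Phi(h)\cdot\prod_{i,l}\Res(h_i,g_l)^{n_{il}}
\]
for some integers $n_{il}$, where $\Phi(h)$ is $\pm F_M(h_1/c_1,\dots,h_m/c_m)$
times a monomial in the $c_i^{-1}$. The functions $\Res(h_i,g_l)$ and $h_i(x_l)$
are regular on $X'\times V$ and equal $1$ at $(g^0,1)$. Pass to an \'etale
neighbourhood of $(g^0,1)$ on which they are all $n$th powers of units. On it, the
triple $(U,\cL,Y_k)$ becomes
\[
(U'\times U'',\ \cL_\chi(F_M)\boxtimes\cL_\chi(\Phi),\ Y'\times V^\circ).
\]
Here $U'\subset X'$ and $U''\subset V^\circ$ are the loci with squarefree product,
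and $Y'\subset X'$ is defined by the same conditions as $Y_k$. By (F2), $A$
becomes an external product $A'\boxtimes A''$, and $R\iota_*A_{Y_k}$ becomes
$A'_{Y'}\boxtimes R\iota''_*A''$. The stalk at $(g^0,1)$ is zero because
$g^0\notin Y'$.
\end{proof}

\section{Fourier transforms of $a$-coefficients}

In this section and the next, $n$ is even and \eqref{eq:hyp} holds. Fix
$d_2,\dots,d_m$, and let $B=\prod_{i\ge2}\A^{d_i}$ be the space of tuples
$\bff=(f_2,\dots,f_m)$. Put $Q=f_{s+1}\cdots f_m$, which has degree $d$. Let
$E\cong\A^d\times B$ be the vector bundle on $B$ of polynomials modulo $Q$, and
let $E^\times\subset E$ be the open set of units. By \eqref{eq:hyp},
\[
F_M(h,\bff)=\nu(h)F_M(1,\bff),\qquad\text{where}\quad
\nu(h)=\prod_{i>s}\Res(h,f_i)^{M_{1,i}}.
\]
The factor $\nu(h)$ is multiplicative in $h$ and depends only on $h$ modulo $Q$.
So $F_M$ defines a function on $E$. Let $\mathcal K_M$ be $\IC(F_M)$ on $E$, and
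put $\omega=\chi\circ\nu$.

\begin{lem}\label{lem:periodic}
For monic $h$ of any degree, $a(h,\bff;M)$ is the trace of Frobenius on
$\mathcal K_M$ at $(h\bmod Q,\bff)$. It may therefore be regarded as a function of
$h\in\F_q[T]/Q$. As such, it satisfies
\begin{equation}\label{eq:equiv}
a(gh,\bff;M)=\omega(g)\,a(h,\bff;M)\qquad\text{for }g\in(\F_q[T]/Q)^\times.
\end{equation}
\end{lem}

\begin{proof}
Let $\A^t$ parametrize monic $h$ of degree $t\ge0$, and consider the map of smooth
$B$-schemes
\[
\alpha\colon E^\times\times\A^t\to E,\qquad(g,\bff,h)\mapsto(gh,\bff).
\]
Its differential along the fibres is $(\dot g,\dot h)\mapsto\dot gh+g\dot h$,
where $\deg\dot h<t$. Every class modulo $Q$ has the form $gy$ for a polynomial
$y$. Dividing $y$ by $h$ gives $y=wh+\dot h$, and then $gy$ is the image of
$(gw,\dot h)$. Hence $\alpha$ is smooth.

The projection $\mathrm{pr}$ to $\A^t\times B$ is smooth as well, and
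$F_M\circ\alpha=\nu(g)\cdot(F_M\circ\mathrm{pr})$ with $\nu(g)$ invertible. So
(F2) gives
\[
\alpha^*\mathcal K_M\cong\cL_\chi(\nu(g))\otimes\mathrm{pr}^*\IC(F_M).
\]
Taking traces with $g=1$ proves the first assertion. Taking traces with any $g$
proves \eqref{eq:equiv}, since every class has a monic representative.
\end{proof}

Let $\res$ denote the coefficient of $T^{-1}$ in the expansion at infinity, and
put $\Psi=\psi\circ\res$. The pairing $\res(gh/Q)$ identifies $E$ with its dual,
since $\res(T^i/Q)$ is $0$ for $0\le i<d-1$ and $1$ for $i=d-1$.

\begin{prop}\label{prop:fourier}
For all $\bff$ and all $g\in\F_q[T]/Q$,
\begin{equation}\label{eq:fourier}
\sum_{h\bmod Q}a(h,\bff;M)\,\Psi(gh/Q)=\frac{a(g,\bff;M')}{\fudge(d_{>s})}.
\end{equation}
\end{prop}

\begin{proof}
First let $f_2\cdots f_m$ be squarefree and $g$ a unit. Suppose a prime $\pi$
divides both $h$ and $Q$. As $\chi^{M_{1,i}}\ne1$ for $i>s$ and norms of finite
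fields are surjective, there is a unit $w\equiv1\pmod{Q/\pi}$ with
$\omega(w)\ne1$. Since $wh\equiv h$, \eqref{eq:equiv} gives $a(h,\bff;M)=0$. So
the left side of \eqref{eq:fourier} is $\chi(F_M(1,\bff))\,\tau$, where
$\tau=\sum_{h\text{ unit}}\omega(h)\Psi(gh/Q)$.

We evaluate this Gauss sum as in \cite[Lemma 2.4]{Sawin}. By the residue theorem,
$\res(h/Q)$ is the trace of $h/Q'$ from $\F_q[T]/Q$ to $\F_q$. Substitute
$hQ'/g$ for $h$. The Chinese remainder theorem and the Hasse--Davenport relation
give
\[
\tau=\omega(g)^{-1}\omega(Q')\prod_{i>s}\Bigl(G(\chi^{M_{1,i}})^{d_i}
\prod_{\pi\mid f_i}(-1)^{\deg\pi-1}\Bigr).
\]
The inner product is the sign of Frobenius acting on the roots of $f_i$, namely
\[
\chi^{n/2}(\disc f_i)=(-1)^{d_i(d_i-1)(q-1)/4}\leg{f_i'}{f_i}^{n/2}.
\]
Since $Q'\equiv f_i'\cdot(Q/f_i)\pmod{f_i}$, we also have, by \eqref{eq:res},
\[
\omega(Q')=\prod_{i>s}\leg{f_i'}{f_i}^{M_{1,i}}
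\prod_{s<i<j}\chi(-1)^{d_id_jM_{1,i}}\leg{f_i}{f_j}^{M_{1,i}+M_{1,j}}.
\]
Thus the left side of \eqref{eq:fourier} is
$\chi(F_{M'}(g,\bff))/\fudge(d_{>s})$. This proves \eqref{eq:fourier}, with both
sides nonzero, on a dense open subset of $E$ and over every finite extension of
$\F_q$.

Now put $\beta=(-1)^d/\fudge(d_{>s})$, an $\ell$-adic unit. By Hasse--Davenport,
passing to $\F_{q^e}$ replaces $\beta$ by $\beta^e$. Up to the common sign
$(-1)^{d+\dim E}$, the two sides of \eqref{eq:fourier} are therefore the trace
functions of the Fourier transform of $\mathcal K_M[\dim E]$ and of the constant
twist of $\mathcal K_{M'}[\dim E]$ by $\beta$. Both are simple perverse sheaves,
the first by (F5). They are isomorphic by (F3), so \eqref{eq:fourier} holds
everywhere.
\end{proof}

\section{Derivation of the functional equation}

\subsection{The series in the first variable}

For fixed $\bff$, put $P_\bff(x;M)=\sum_{h\text{ monic}}a(h,\bff;M)x^{\deg h}$.

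\begin{prop}\label{prop:onevar}
The series $(qx-1)P_\bff(x;M)$ is a polynomial of degree at most $d$. As rational
functions,
\[
x(qx-1)P_\bff(x;M)=\theta(x)\,b(d_{>s})\,(q^{1/2}x)^d\,
P_\bff\Bigl(\frac1{qx};M'\Bigr),\qquad
\theta(x)=\begin{cases}1-x&\text{if }n\mid v,\\ qx-1&\text{if }n\nmid v.\end{cases}
\]
\end{prop}

\begin{proof}
For $t\ge d$, each class modulo $Q$ contains $q^{t-d}$ monic polynomials of degree
$t$. With Lemma \ref{lem:periodic}, this gives the first assertion.

Write $\phi(h)=a(h,\bff;M)$, and write $\hat\phi(g)$ for the left side of
\eqref{eq:fourier}. For $c\in\F_q^\times$, \eqref{eq:equiv} gives
$\phi(ch)=\chi(c)^v\phi(h)$, and hence $\hat\phi(cg)=\chi(c)^{-v}\hat\phi(g)$.

Let $g\ne0$ have degree $k<d$ and leading coefficient $c$. On monic $h$ of degree
$t$, the function $\res(gh/Q)$ is $0$ if $t<d-1-k$, is $c$ if $t=d-1-k$, and is
affine-linear and nonconstant if $t>d-1-k$. Therefore
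\[
\sum_{h\text{ monic}}\Psi(-gh/Q)x^{\deg h}
=\frac1{1-qx}+(qx)^{d-1-k}\Bigl(\psi(-c)-\frac1{1-qx}\Bigr).
\]
For $g=0$ only the first term appears. Fourier inversion,
$\phi(h)=q^{-d}\sum_g\hat\phi(g)\Psi(-gh/Q)$, now yields
\[
P_\bff(x;M)=\frac{\phi(0)}{1-qx}+\frac{\gamma x^{d-1}}q
\sum_{\substack{g\text{ monic}\\ \deg g<d}}\frac{\hat\phi(g)}{(qx)^{\deg g}},
\qquad
\gamma=\sum_{c\in\F_q^\times}\chi(c)^{-v}\Bigl(\psi(-c)-\frac1{1-qx}\Bigr).
\]
By Proposition \ref{prop:fourier},
$\sum_{g\text{ monic}}\hat\phi(g)y^{\deg g}=P_\bff(y;M')/\fudge(d_{>s})$. The terms
with $\deg g\ge d$ add up to $\phi(0)(qy)^d/(1-qy)$. Subtracting them and setting
$y=1/(qx)$, we find
\[
P_\bff(x;M)-\frac{\gamma x^{d-1}}{q\fudge(d_{>s})}P_\bff\Bigl(\frac1{qx};M'\Bigr)
=\phi(0)\Bigl(\frac1{1-qx}-\frac{\gamma}{q(x-1)}\Bigr).
\]
If $n\mid v$, then $\gamma=q(x-1)/(1-qx)$, so the right side is zero. If
$n\nmid v$, then $\gamma=\chi(-1)^vG(\chi^{-v})$, and the right side is zero
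because $\phi(0)=\chi(c)^v\phi(0)$ for all $c$. Multiplying by $x(qx-1)$ finishes
the proof.
\end{proof}

\subsection{Summing over the other variables}\label{sub:sum}

By orthogonality of characters,
\[
\theta(x)=(qx-1)-\frac{qx+x-2}{n}\sum_{j=0}^{n-1}\zeta^{jv}.
\]
Set $x=u_1$ in Proposition \ref{prop:onevar} and sum over $\bff\in B(\F_q)$. The
two sides become the coefficients of $u_2^{d_2}\cdots u_m^{d_m}$ in the two sides
of \eqref{eq:fe}. So both sides of \eqref{eq:fe} expand to the same series
\begin{equation}\label{eq:common}
\sum_{d_2,\dots,d_m}\Bigl(u_1(qu_1-1)\sum_{\bff}P_\bff(u_1;M)\Bigr)
u_2^{d_2}\cdots u_m^{d_m},
\end{equation}
whose coefficients are polynomials in $u_1$. This is the formal part of Theorem
\ref{thm:fe}.

\subsection{A check of the Gauss sum}\label{sub:check}

Take $m=2$, $s=1$, $M_{1,2}=1$ and $f_2=T-c$. Then $a(h,f_2;M)=\chi(h(c))$ and
$a(h,f_2;M')=\chi^{-1}(h(c))$, so both series $P_{f_2}$ equal $1$. The coefficient
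of $u_2$ in \eqref{eq:fe} therefore forces $b(1)=q^{-1/2}$. Our definition gives
\[
b(1)=\chi(-1)G(\chi^{-1})G(\chi)q^{-3/2}=q^{-1/2},
\]
as required. With $G(\chi^v)$ in the definition of $b$, one would need
$G(\chi)=G(\chi^{-1})$. This fails for $q=5$ and $\chi(2)=i$, where
$G(\chi)-G(\chi^{-1})=2i(\psi(2)-\psi(3))\ne0$.

\section{Bounds on sums of $a$-coefficients}

In this section $n$ and $M$ are arbitrary, and the notation is that of
Section 2.

\begin{prop}\label{prop:betti}
For $r\ge1$, the group $H^k_c(X,K)$ vanishes unless $1\le k\le r$, and
\[
\dim H^k_c(X,K)\le\binom{r-1}{k-1}\binom r\bd.
\]
\end{prop}

\begin{proof}
Over $\overline\F_q$, the Verdier dual of $K$ is the corresponding sheaf for $-M$.
So it suffices to prove the same assertions for $H^{-k}(X,K)$.

By (F1), there is an exact sequence of perverse sheaves $0\to N\to J\to K\to0$.
Choose $x_1,\dots,x_{r+1}$ by Lemma \ref{lem:perverse} for these three sheaves,
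and write $N_k$, $J_k$, $K_k$ for the perverse sheaves $N_{Y_k}[-k]$,
$J_{Y_k}[-k]$, $K_{Y_k}[-k]$.

The complex $K$ is a successive extension of the $K_{Y_k}=K_k[k]$ for
$0\le k\le r$. By Lemma \ref{lem:vanish}, $K_k[k]$ has cohomology only in degree
$-k$. Thus $H^{-k}(X,K)=0$ for $k$ outside this range, and within it
\[
\dim H^{-k}(X,K)\le\dim H^0(X,K_k)\le\dim H^0(X,J_k)
=|\eu(X,J_k)|=|\eu_c(U\cap Y_k)|.
\]
The second inequality holds because $H^1(X,N_k)=0$, by (F1). The first equality is
Lemma \ref{lem:vanish} for $J$. The second is (F6), since $J_k$ is a shift of the
extension by zero of $\cL|_{U\cap Y_k}$. Now apply Lemma \ref{lem:euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
For $r\ge1$, the trace formula, (F4) and Proposition \ref{prop:betti} give
\[
|\lambda(\bd;M)|\le\binom r\bd\sum_{k=1}^r\binom{r-1}{k-1}q^{(r+k)/2}
=\binom r\bd\,q\,(q+\sqrt q)^{r-1}.
\]
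As $\lambda(0;M)=1$, we have for all $\bd$
\begin{equation}\label{eq:bound}
|\lambda(\bd;M)|\le\binom r\bd(q+\sqrt q)^r\le R^r.
\end{equation}
By the multinomial theorem, $L(u;M)$ is dominated by
$\sum_r(q+\sqrt q)^r(|u_1|+\dots+|u_m|)^r$.
\end{proof}

\section{Meromorphic continuation}

It remains to interpret the formal identity analytically.

\begin{prop}\label{prop:cont}
Under the hypotheses of Theorem \ref{thm:fe}, the power series $(qu_1-1)L(u;M)$
and $(qu_1-1)L_{\fudge}(u;M)$ converge absolutely on $\Omega$.
\end{prop}

\begin{proof}
The coefficient of $u_1^{d_1}\cdots u_m^{d_m}$ in the first series has absolute
value at most $2R^r$, by \eqref{eq:bound} and $q\le R$. It vanishes for $d_1>d$,
by Proposition \ref{prop:onevar}. So the series is dominated by
\[
2\sum_{d_2,\dots,d_m}(d+1)\max(1,R|u_1|)^d\prod_{i\ge2}(R|u_i|)^{d_i},
\]
which is finite on $\Omega$. The second series is obtained by replacing $M$ with
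$M'$ and inserting the factors $b(d_{>s})$. These do not depend on $d_1$, and have
absolute value $1$ or $q^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fe}]
The two power series of Proposition \ref{prop:cont} continue $L$ and $L_{\fudge}$
meromorphically. In terms of them, the left side of \eqref{eq:fe} converges on
$\Omega$, and the right side converges on $\sigma_0^{-1}(\Omega)$, apart from a
denominator $1-u_1$. These open sets overlap, since both contain
$\CC^\times\times\{0\}$.

Let $\mathcal D$ be the largest open set on which \eqref{eq:common} converges
normally. It is connected, because it contains $\CC\times\{0\}$ and is stable
under shrinking $u_2,\dots,u_m$. By Subsection \ref{sub:sum}, collecting terms on
either side of \eqref{eq:fe} produces \eqref{eq:common}. Hence the region of
convergence of each side lies in $\mathcal D$, and there that side equals the
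holomorphic function \eqref{eq:common}. The denominator $1-u_1$ does no harm: the
terms of \eqref{eq:common} are polynomials, so normal convergence extends across
$u_1=1$ by the maximum principle.
\end{proof}

Hase-Liu also shows that the sum over individual tuples converges absolutely on a
polydisc. We finish by recovering this supplement, with $2m$ in place of his
constant $64m$. The deduction from the Betti number bound is his
\cite[\S\S5, 6]{HL}, and is our only use of Sawin's axioms.

\begin{prop}
For all $n$ and $M$, the sum
$\sum_{f_1,\dots,f_m}|a(f_1,\dots,f_m;M)|\,\rho^{\deg(f_1\cdots f_m)}$ is finite
if $0\le\rho<\min\{1/q,\ 1/(2m\sqrt q)\}$.
\end{prop}

\begin{proof}
We use the following parts of \cite[Theorem 1.1]{Sawin}. The function $|a|$ is
multiplicative on coprime tuples. For each $\bd$ with $r\ge2$, there are integers
$c_j$ and distinct Weil numbers $\alpha_j$ with $|\alpha_j|\le q^{r/2-1}$ such
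that
\[
|a(\pi^{d_1},\dots,\pi^{d_m};M)|=\Bigl|\sum_jc_j\alpha_j^{\deg\pi}\Bigr|
\]
for all primes $\pi$, and such that $\lambda(\bd;M)$, computed over $\F_{q^e}$,
equals $\sum_jc_j(q^r/\overline{\alpha_j})^e$ for all $e\ge1$.

Comparing the last identity with the trace formula, Proposition \ref{prop:betti}
gives $\sum_j|c_j|\le2^{r-1}\binom r\bd$. So the Euler factor of our sum at a
prime of degree $e$ is at most
\[
1+m\rho^e+q^{-e}\sum_{r\ge2}(2m\sqrt q\,\rho)^{er}.
\]
There are at most $q^e$ primes of degree $e$, so the Euler product converges.
\end{proof}

\end{document}
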